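\documentclass[leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ot}{\otimes}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\CT}{CT}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Haagerup vertex operator algebras at central charge eight:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a positive strongly rational vertex operator algebra of central charge eight whose modules form the Drinfeld center of the Haagerup category. Arhancet proved, with extensive computer calculations, that the currents of $U$ form $\slf_2\oplus\slf_2$ at levels $(1,39)$ or $(3,13)$, and that exchanging two binary lattices of discriminant $-39$ gives a bijection between these cases. We give a short proof that uses no computer. The residue theorem on $X_0(13)$ determines the quadratic and quartic traces of the currents on a single lowest weight space, and these two traces force the levels and the lattice. We also recover the uniqueness of the characters and, granted one of the known constructions, the fact that there are exactly two such algebras.
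\end{abstract}

\section{Introduction}

The Haagerup fusion category $\HH_3$ has three invertible simple objects and three of dimension $\frac{3+\sqrt{13}}2$. As in \cite{Arh26}, a \emph{Haagerup algebra} is a positive strongly rational vertex operator algebra $U$ of central charge eight such that $\Rep(U)$ is braided equivalent to $Z(\HH_3)$. Positivity is the requirement that every simple module except $U$ has strictly positive conformal weights.

Evans and Gannon \cite{EvG11} left two possible character vectors, with $6+13\gamma$ currents for $\gamma\in\{0,1\}$, and predicted an inclusion in $V'=V_{E_6\oplus A_2}$. Explicit subalgebras of $V'$ were given by Jiao \cite{Jia26}, Riesen \cite{Rie26} and Huang \cite{Hua26}, and compared by Dong, Jiao and Xu \cite{DJX26}. Arhancet \cite{Arh26} then described all Haagerup algebras. We reprove that description. The first two statements are \cite[Theorems 1.1 and 1.2]{Arh26}.

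\begin{thm}\label{thm:gamma}
Every Haagerup algebra has the character vector $\gamma=0$, hence six currents.
\end{thm}

\begin{thm}\label{thm:lie}
The currents of a Haagerup algebra $U$ form $\slf_2\oplus\slf_2$. Their levels $(k',k'')$ are either $(1,39)$, called case \textup{(I)}, or $(3,13)$, called case \textup{(II)}. The case determines the embedding $U_1\subset\mathfrak e_6\oplus\slf_3$ up to conjugation. It also determines, as $U_1$-modules, all homogeneous subspaces of the twelve simple modules, in particular their lowest weight spaces and $U_2$.
\end{thm}

Let $\Omega$ be the commutant in $U$ of a Cartan subalgebra of $U_1$. The commutant of $\Omega$ is a lattice algebra $V_L$, and $L$ is called the associated lattice. The main result of \cite{Arh26}, Theorem 1.4 there, is the following.

\begin{thm}\label{thm:genus}
Let $U$ be a Haagerup algebra.
\begin{enumerate}
\item The lattice $L$ has Gram matrix $\left[\begin{smallmatrix}2&1\\1&20\end{smallmatrix}\right]$ in case \textup{(I)} and $\left[\begin{smallmatrix}6&3\\3&8\end{smallmatrix}\right]$ in case \textup{(II)}. The corresponding forms $x^2+xy+10y^2$ and $3x^2+3xy+4y^2$ make up the principal genus of discriminant $-39$. The algebra $\Omega$ is strongly rational of central charge six, $\Omega_1=0$, its modules have no negative conformal weights, and $\Rep(\Omega)\cong Z(\HH_3)\boxtimes\overline{\mathcal C(L'/L)}$. The affine simple current $L_{\slf_2}(k',k')\ot L_{\slf_2}(k'',k'')$ occurs in $U$.
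\item Gluing $\Omega$ to the other lattice of the genus gives a Haagerup algebra $U^\natural$ of the other case, again with Heisenberg commutant $\Omega$. This defines a bijection between the isomorphism classes of the two cases. Up to isomorphism, the strongly rational members of the hyperbolic genus of $U$ are $U$ and $U^\natural$.
\end{enumerate}
\end{thm}

Finally, we recover the classification \cite[Theorem 1.5(1)]{Arh26}.

\begin{thm}\label{thm:class}
Suppose that one of the explicit algebras of Jiao, Huang or Riesen is a Haagerup algebra. Then there are exactly two Haagerup algebras up to isomorphism, and they are exchanged by $U\mapsto U^\natural$.
\end{thm}

The hypothesis is established in \cite{Jia26} and \cite[Theorem 6.1]{Arh26b}. We do not reprove this existence result, nor the properties of the explicit algebra in \cite[Theorem 1.3]{Arh26}. Of the algebras of Jiao and Huang we use only the weights of their generators. Riesen's algebra is isomorphic to Huang's by \cite[Theorem 1.1(1)]{DJX26}.

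\paragraph{Method.}
The proof in \cite{Arh26} uses the full twelve-dimensional modular representation. It obtains trace relations through degree six from rational matrices with up to $144$ columns, and then searches exhaustively through $\slf_2\oplus\slf_2$-modules. Its uniqueness theorems also use Gr\"obner bases and interval arithmetic.

We use instead the difference of the characters of the two summands of $V'$, which is a scalar function on $\Gamma_0(13)$. Dividing by eta quotients and taking residues gives the identities \eqref{eq:quadratic} and \eqref{eq:quartic}. They involve only the currents and the space of conformal weight $\frac7{13}$, and they suffice to find the levels and the lattice. We can therefore construct the twin before determining the other modules, and use it to prove their uniqueness. Theorem \ref{thm:class} then reduces to intersecting two conics.

\paragraph{Earlier work.}
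Several ideas are taken from \cite{Arh26}: the chain $U\subset V'\subset V_{E_8}$, the self-duality of $\mathbf 3$, the use of quartic traces, the lattice exchange, and the Weyl group argument showing that the exchange is well defined. The identities of Proposition \ref{prop:traces} are found there by computer, the quartic one for $\gamma=0$. That paper credits Gannon with the first use of quadratic traces in this problem.

Trace identities for currents go back to Schellekens \cite{Sch93} and are used in computer searches in \cite{WHL26}. Residues as obstructions appear in \cite{Bor99}, and the passage to scalar forms of prime level in \cite{BrB03}. The separation of the modular data into parts of levels $3$ and $13$ underlies the grafting of \cite{EvG11}. Section \ref{sec:class} is guided by the shape of Huang's generator \cite{Hua26} and by the transport of generators between the two explicit algebras in \cite{DJX26}.

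\paragraph{Structure of the paper.}
Section \ref{sec:prelim} lists the general results we quote and Section \ref{sec:chain} embeds $U$ in $V'$. Section \ref{sec:traces} derives the trace relations, which determine the currents in Sections \ref{sec:gamma} and \ref{sec:lie}. Section \ref{sec:genus} completes the proof of Theorem \ref{thm:genus}. Sections \ref{sec:char} and \ref{sec:class} prove the last assertion of Theorem \ref{thm:lie} and Theorem \ref{thm:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The modular data of the Drinfeld center}

We need the following facts from \cite[Section 2]{EvG11}. The simple objects of $Z(\HH_3)$ are $0,b,a,c_0,c_1,c_2,d_1,\dots,d_6$. The first four have twist $1$, the next two have twists $\e^{\pm2\pi\ii/3}$, and $d_l$ has twist $\e^{2\pi\ii\,6l^2/13}$. With $y=3/\sqrt{13}$, the rows of $3S$ indexed by $0$, $b$ and $d_l$ are
\begin{equation}\label{eq:S}
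\begin{gathered}
\big(\tfrac{1-y}2,\tfrac{1+y}2,1,1,1,1,y,\dots,y\big),\qquad
\big(\tfrac{1+y}2,\tfrac{1-y}2,1,1,1,1,-y,\dots,-y\big),\\
\big(y,-y,0,0,0,0,(-2y\cos\tfrac{2\pi ll'}{13})_{1\le l'\le6}\big).
\end{gathered}
\end{equation}
Every object is self-dual, and $0$ is the only invertible one. Hence the pivotal structure is unique, and a braided equivalence with $\Rep(U)$ preserves the modular data. The canonical Lagrangian algebra is $I(\mathbf1)=0\oplus b\oplus2c$, where $c$ is one of $a,c_0$. We write $M_j$ for the $U$-module with label $j$.

\subsection{Vertex operator algebras and characters}

From now on $U$ is a Haagerup algebra, $\g=U_1$, and $\h\subset\g$ is a Cartan subalgebra. We identify $\h$ with its dual by the form $x_{(1)}y=\langle x,y\rangle\mathbf1$. A \emph{weight} is a weight of $\h$, as opposed to a conformal weight. For an even lattice $L$ with dual $L'$, we have $\Rep(V_L)=\mathcal C(L'/L)$, with quadratic form $q_L(\mu)=\frac12|\mu|^2\bmod1$. A bar denotes the reversed braiding. We quote five general results.

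\begin{enumerate}
\item[(V1)] The Lie algebra $\g$ is reductive and acts completely reducibly on $U$-modules. Its simple ideals have positive integral levels and act integrably \cite{DoM04a,DoM06}. The lattice $L$ is even, positive definite and spans $\h$ \cite{Mas14}. In particular all weights of all $U$-modules lie in $L'$. We call the elements of $L\ot\mathbb R$ \emph{real}.

\item[(V2)] The functions $\chi_j(\tau,z)=\Tr_{M_j}\e^{2\pi\ii z_{(0)}}q^{L(0)-1/3}$ are holomorphic on $\mathbb H\times\h$, and \cite{Hua08,KrM15,Miy00}
\[
\chi_j(-1/\tau,z/\tau)=\e^{\pi\ii\langle z,z\rangle/\tau}\sum_lS_{jl}\,\chi_l(\tau,z).
\]

\item[(V3)] The algebra $\Omega$ is strongly rational, and $U=\bigoplus_{\alpha\in\Delta}\Omega^\alpha\ot V_{\alpha+L}$ for a subgroup $\Delta\subset L'/L$. The $\Omega^\alpha$ are pairwise non-isomorphic simple currents, with fusion group $\Delta$ and quadratic form $-q_L$ \cite{CKLR19}, \cite[Proposition 2.14]{MoR24}.

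\item[(V4)] Let $B$ be strongly rational. A connected \'etale algebra of trivial twist in $\Rep(B)$ defines a simple conformal extension of $B$. If this extension is of CFT type, it is strongly rational and its modules are the local modules of the algebra \cite{CKM24,HKL15,McR21,Yam04}. This applies to the sum of a group, of odd order, of simple currents with integral conformal weights. Such a sum has only one structure of simple extension up to isomorphism \cite[Proposition 5.3]{DoM04a}.

\item[(V5)] Two strongly rational algebras are in the same hyperbolic genus if and only if their associated lattices have the same rank and their decompositions (V3) are matched by an isomorphism of the Heisenberg commutants and an isometry of the discriminant forms \cite[Theorem 4.7]{MoR24}.
\end{enumerate}

Let $V(a)$ be the simple $\slf_2$-module of dimension $a+1$, and put $V(a,b)=V(a)\ot V(b)$. For the coroot $H$ we have $\Tr_{V(a)}H^2=\frac13a(a+1)(a+2)$. Among the modules of a given dimension, only the simple one attains the largest value of this trace.

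\section{The chain $U\subset V_{E_6\oplus A_2}\subset V_{E_8}$}\label{sec:chain}

\begin{prop}\label{prop:chain}
There are conformal extensions $U\oplus M_b\cong V'$ and $U\oplus M_b\oplus2M_c\cong V_{E_8}$, the second containing the first. The projection of $\g\subset\mathfrak e_6\oplus\slf_3$ to $\slf_3$ is zero, a line, or a subalgebra $\slf_2$ of Dynkin index $1$ or $4$.
\end{prop}

\begin{proof}
By (V4) and positivity, $I(\mathbf1)$ gives a holomorphic extension of central charge eight, which is $V_{E_8}$ \cite[Theorem 1]{DoM04b}. The invertible objects of a fusion category act faithfully on $I(\mathbf1)$ by algebra automorphisms, which translate the summands of its underlying object $\bigoplus_YY\ot Y^*$ (see \cite{Shi16}). So $V_{E_8}$ has an automorphism $g$ of order three fixing $U$. Its two nontrivial eigenspaces are contragredient to each other, hence isomorphic as $U$-modules. They must both be $M_c$, and the fixed algebra is $U\oplus M_b$.

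The automorphism group of $V_{E_8}$ is $E_8(\Cbb)$ \cite{DoN99}. Its four classes of order three are represented by $\exp(2\pi\ii\nu_{(0)}/3)$ with $\nu\in E_8$ of norm $2,4,6,8$, and the third has centralizer of type $E_6\oplus A_2$ \cite[Chapter 8]{Kac90}. The fixed algebra is $V_K$ for a sublattice $K$ of index three. The $U$-module $V_{K+\nu/3}$ has twist $\e^{2\pi\ii|\nu|^2/18}$. No twist of $Z(\HH_3)$ has order nine, so $|\nu|^2=6$ and $K=E_6\oplus A_2$.

The representation $\mathbf3$ of $\slf_3$ is the lowest weight space of a $V'$-module. That module is self-contragredient over $U$, so the weights of $\h$ on $\mathbf3$ have the form $\mu,0,-\mu$. Hence the projection of $\g$ is reductive of rank at most one.
\end{proof}

For $z=(z_1,z_2)\in\mathfrak e_6\oplus\slf_3$ put $n=\langle z,z\rangle$ and $s=\langle z_2,z_2\rangle$. On each factor, the invariant polynomials of degrees two and four are multiples of powers of the norm. Evaluating at a coroot gives
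\begin{equation}\label{eq:ambient}
\Tr_{V'_1}z^2=24(n-s)+6s,\qquad\Tr_{V'_1}z^4=18(n-s)^2+9s^2.
\end{equation}

\section{Trace relations}\label{sec:traces}

\subsection{Three residues}

By a \emph{form of weight $k$} we mean a family $(F_j)_{j\in\Z/13}$, holomorphic on $\mathbb H$ and at $\infty$, such that $F_{-j}=F_j$ and
\begin{equation}\label{eq:weil}
F_j(\tau+1)=\e^{2\pi\ii\,6j^2/13}F_j(\tau),\qquad
F_j(-1/\tau)=-\frac{\tau^k}{\sqrt{13}}\sum_l\e^{2\pi\ii jl/13}F_l(\tau).
\end{equation}
This is the Weil representation of the root lattice $A_{12}$. Therefore $F_0$ is a modular form on $\Gamma_0(13)$ with character $(\frac\cdot{13})$, see \cite{BrB03}. Put
\[
f(\tau)=\sum_jF_j(13\tau)=\sum_{m\ge0}a_mq^m.
\]
Then $F_0=\sum a_{13m}q^m$ and $F_0(-1/13\tau)=-13^{k-1/2}\tau^kf(\tau)$. Moreover $a_m=0$ unless $m\equiv0,2,5,6,7,8,11\pmod{13}$.

\begin{lemma}\label{lem:residue}
Every form of weight eight satisfies the relations on the left, and every form of weight six those on the right:
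\begin{align}
a_7-a_6-a_5+a_2+2a_0&=0,&a_7+a_6+3a_5-9a_2-26a_0&=0,\label{eq:R1}\\
13a_7+78a_2+a_{13}+180a_0&=0,&a_7-54a_2+a_{13}-156a_0&=0,\label{eq:R2}\\
a_8-3a_7+5a_5-7a_2&=0,&a_8-a_7-5a_5+21a_2&=0.\label{eq:R3}
\end{align}
\end{lemma}

\begin{proof}
The eta quotient $P_i=\eta(\tau)^{13-2i}\eta(13\tau)^{2i-1}=q^i+\cdots$ has weight six and character $(\frac\cdot{13})$, and no zero on $\mathbb H$. It satisfies $P_{7-i}(-1/13\tau)=-13^{i-1/2}\tau^6P_i(\tau)$. In weight eight, $(F_0/P_{7-i})\,d\tau$ is thus a differential on $X_0(13)$ with poles only at the two cusps. Its residues add up to zero. Writing $\CT$ for the constant term, we get
\[
\CT(F_0/P_{7-i})+13^{7-i}\CT(f/P_i)=0.
\]
We have $1/P_{-1}=O(q)$, $1/P_0=1+O(q)$, $1/P_1=q^{-1}+11+O(q)$, and
\begin{align*}
1/P_6&=q^{-6}(1+q+2q^2+3q^3+5q^4+7q^5+11q^6)+O(q),\\
1/P_7&=q^{-7}(1-q-q^2+q^5+q^7)+O(q),\\
1/P_8&=q^{-8}(1-3q+5q^3-7q^6)+O(q).
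\end{align*}
The values $i=7$ and $i=8$ give \eqref{eq:R1} and \eqref{eq:R3}. The value $i=6$ gives $13(a_6+a_5+5a_2)+a_{13}+154a_0=0$, and adding $13$ times \eqref{eq:R1} gives \eqref{eq:R2}.

For $F$ of weight six, apply these relations to the Serre derivative $(26q\frac d{dq}-13E_2)F$. Its coefficients are $(2m-13)a_m$ for $m<13$, and $13a_{13}+312a_0$ for $m=13$.
\end{proof}

\subsection{The relations}

For $m\in\{2,5,6,7,8,11\}$, let $R_m$ be the subspace of conformal weight $\frac m{13}$ in the simple module of twist $\e^{2\pi\ii m/13}$. It may be zero. Put $r_m=\dim R_m$ and $\gamma=r_2$. For $z\in\h$ put
\[
t_m=\Tr_{R_m}z^2,\qquad Q_m=\Tr_{R_m}z^4,\qquad T=\Tr_\g z^2,\qquad T_4=\Tr_\g z^4.
\]

\begin{prop}\label{prop:traces}
We have $\dim\g=6+13\gamma$ and $(r_5,r_6,r_7,r_8)=(5-3\gamma,7-\gamma,13-5\gamma,14+7\gamma)$. In particular $\gamma\in\{0,1\}$, and $\gamma$ is the parameter of Evans and Gannon. If $z\in\h$ acts trivially on $R_2$, then
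\begin{align}
t_7&=T+9s-6\gamma n,\label{eq:quadratic}\\
26Q_7&=12nT+2T_4+144ns-27s^2-(12+78\gamma)n^2.\label{eq:quartic}
\end{align}
If $\gamma=0$, then also
\begin{equation}\label{eq:others}
t_6+3t_5=4n-t_7,\qquad t_8=t_7+5t_5-2n.
\end{equation}
\end{prop}

\begin{proof}
Put
\begin{equation}\label{eq:F}
F_0=\eta^8(\chi_0-\chi_b),\qquad F_{\pm l}=-\eta^8\chi_{d_l}\quad(1\le l\le6).
\end{equation}
By \eqref{eq:S} and (V2), $F(\tau,z)$ transforms as a Jacobi form of weight four for the representation \eqref{eq:weil}. By positivity its $q^0$-term is the constant $1$. By Proposition \ref{prop:chain}, the coefficient of $q$ in $F_0$ is the virtual character $2\g-V'_1-8$.

At $z=0$ we get a form of weight four with $a_0=1$, $a_m=-2r_m$ for $0<m<13$, and $a_{13}=\ell:=2\dim\g-94$. Lemma \ref{lem:residue} for $E_4F$ gives
\[
r_7-r_6-r_5+\gamma=1,\qquad26r_7+156\gamma=\ell+420,\qquad r_8=3r_7-5r_5+7\gamma.
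\]
The form $(39q\frac d{dq}-13E_2)F$ has weight six, with coefficients $(3m-13)a_m$ for $m<13$ and $26\ell+312$ for $m=13$. For this form, \eqref{eq:R1} and \eqref{eq:R2} read
\[
8r_7+5r_6+6r_5+63\gamma=169,\qquad8r_7+378\gamma=13\ell+1170.
\]
These five equations give $\ell=26\gamma-82$ and the stated dimensions.

Write $F=\sum C(h,\mu)q^h\e^{2\pi\ii\mu(z)}$. By \cite[Theorem 3.1]{EiZ85}, whose proof applies unchanged to vector-valued forms, the series
\[
\sum C(h,\mu)\big(\mu(z)^2-\tfrac14hn\big)q^h,\qquad
\sum C(h,\mu)\big(\mu(z)^4-hn\mu(z)^2+\tfrac1{10}h^2n^2\big)q^h
\]
are forms of weights six and eight. Both have $a_0=0$. By \eqref{eq:ambient}, their coefficients for $0<m\le13$ are respectively
\begin{align*}
a_m&=-2\big(t_m-\tfrac m{52}nr_m\big),&a_{13}&=2T-24n+18s-\tfrac\ell4n,\\
a_m&=-2\big(Q_m-\tfrac m{13}nt_m+\tfrac{m^2}{1690}n^2r_m\big),&a_{13}&=2T_4-2nT+18ns-27s^2+\big(6+\tfrac\ell{10}\big)n^2.
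\end{align*}
When $t_2=Q_2=0$, the two relations \eqref{eq:R2} become \eqref{eq:quadratic} and
\[
26Q_7=14nt_7+2T_4-2nT+18ns-27s^2+(6\gamma-12)n^2.
\]
Substituting for $t_7$ gives \eqref{eq:quartic}. The relations \eqref{eq:R1} and \eqref{eq:R3} in weight six give \eqref{eq:others}.
\end{proof}

\section{The vector $\gamma=1$ is not realized}\label{sec:gamma}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Suppose that $\gamma=1$, so that $\dim\g=19$ and $\dim R_2=1$. By Proposition \ref{prop:chain}, the kernel $\mathfrak k$ of the action of $\g$ on $\mathbf3\oplus R_2$ is an ideal of dimension at least $15$. For real $z\in\h\cap\mathfrak k$, Proposition \ref{prop:traces} gives
\[
T-6n=t_7\ge0,\qquad26Q_7=12nT+2T_4-90n^2.
\]
The center of $\mathfrak k$ is cut out in $\h$ by weights, so it is spanned by real elements. The inequality shows that it is zero. On a simple ideal of level $k$ we have $T=2h^\vee n/k$, so $h^\vee\ge3k$. The simple Lie algebras of dimension at most $19$ have types $A_1,A_2,B_2,G_2,A_3$, with $h^\vee=2,3,3,4,4$. Hence $A_1$ does not occur, all levels equal $1$, and $\mathfrak k$ has type $A_3$, $A_2\oplus A_2$ or $A_2\oplus B_2$.

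Let $z$ be the sum of the coroots of two orthogonal long roots, taken in different factors if there are two factors. Then $n=4$, and $(T,T_4)$ is $(32,128)$ for $A_3$ and $(24,72)$ otherwise. So $26Q_7$ is $352$ or $-144$. This is impossible, because $z$ has integral eigenvalues.
\end{proof}

\section{The weight-one Lie algebra}\label{sec:lie}

\begin{prop}\label{prop:levels}
We have $\g=\g'\oplus\g''$ with $\g'\cong\g''\cong\slf_2$, of levels $(k',k'')=(1,39)$ or $(3,13)$. The ideal $\g'$ lies in $\mathfrak e_6$, and $\g''$ projects onto the principal $\mathfrak{so}_3\subset\slf_3$. In both cases $R_7=V(1,3)\oplus V(0,4)$.
\end{prop}

\begin{proof}
A reductive Lie algebra of dimension six is $\slf_2\oplus\slf_2$ or has a center of dimension at least three. In the second case Proposition \ref{prop:chain} provides a real central $z\ne0$ with $s=0$, and \eqref{eq:quartic} gives $26Q_7=-12n^2<0$. So $\g=\g'\oplus\g''$. At least one ideal, say $\g'$, lies in $\mathfrak e_6$. Let $i\in\{0,1,4\}$ be the index of $\g''\to\slf_3$, and let $H',H''$ be the coroots. For $z=xH'+yH''$ we have
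\[
n=2k'x^2+2k''y^2,\qquad s=2iy^2,\qquad T=8(x^2+y^2),\qquad T_4=32(x^4+y^4).
\]

Take $z=H'$. Then $t_7=8$ and $26Q_7=256-48(k'-2)^2$. Since $Q_7$ is an integer and $Q_7\ge t_7$, we get $k'\in\{1,3\}$ and $Q_7=t_7$. So the eigenvalues of $H'$ on $R_7$ are $0$ and $\pm1$, and
\[
R_7=V(1)\ot X\ \oplus\ V(0)\ot Y,\qquad\dim X=4,\quad\dim Y=5.
\]
Let $t_X\le20$ and $t_Y\le40$ be the traces of $H''^2$ on $X$ and $Y$. The coefficient of $x^2y^2$ in \eqref{eq:quartic} is $26\cdot12\,t_X=192(k'+k'')+576k'i-96k'k''$, that is,
\begin{equation}\label{eq:mixed}
13t_X=4(k''+2+6i)\ \text{ if }k'=1,\qquad13t_X=4(6+18i-k'')\ \text{ if }k'=3.
\end{equation}

If $i=0$, the argument for $k'$ also gives $k''\in\{1,3\}$. Then $13t_X\in\{12,20\}$, which is absurd.

If $i=1$, then \eqref{eq:mixed} gives $k''-8\equiv\pm3\pmod{13}$. For $z=H''$, \eqref{eq:quartic} gives $26Q_7=3028-48(k''-8)^2\equiv9\pmod{13}$, which is absurd.

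So $i=4$, and \eqref{eq:quadratic} for $z=H''$ reads $2t_X+t_Y=80$. Both traces are maximal, so $X=V(3)$ and $Y=V(4)$. Now \eqref{eq:mixed} gives $k''=39$ if $k'=1$, and $k''=13$ if $k'=3$.
\end{proof}

We write a weight as the pair $(a,b)$ of its values on $H',H''$, so that $|(a,b)|^2=\frac{a^2}{2k'}+\frac{b^2}{2k''}$. Put $\Gamma_0=\{(a,b)\in\Z^2:a\equiv b\bmod2\}$.

\begin{prop}\label{prop:embedding}
In each case the embedding $\g\subset\mathfrak e_6\oplus\slf_3$ is unique up to conjugation, and all weights of $V'$ lie in $\Gamma_0$.
\end{prop}

\begin{proof}
The map $\g''\to\mathfrak e_6$ has index $k''-4$, which is $35$ or $9$. An embedding of $\slf_2$ in $\mathfrak e_6$ is determined up to conjugation by its index \cite[Table 18]{Dyn52}, and the same holds in $\slf_3$. We may therefore use the following models.

In case (I), use $\slf_2\oplus\slf_6\subset\mathfrak e_6=(\mathbf3,\mathbf1)\oplus(\mathbf1,\mathbf{35})\oplus(\mathbf2,\Lambda^3\mathbf6)$, and map $\g''$ to the principal $\slf_2$ of $\slf_6$, of index $35$. Its centralizer is the first factor.

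In case (II), use $\g_2\oplus\slf_3\subset\mathfrak e_6=(\mathbf{14},\mathbf1)\oplus(\mathbf1,\mathbf8)\oplus(\mathbf7,\mathbf8)$, where the factors have indices $1$ and $2$. Map $\g''$ diagonally to a long root $\slf_2$ of $\g_2$ and the principal $\slf_2$ of $\slf_3$. The index is $1+2\cdot4=9$. Under the commuting short and long root subalgebras of $\g_2$, we have $\mathbf7=V(2,0)\oplus V(1,1)$ and $\mathbf{14}=V(2,0)\oplus V(0,2)\oplus V(3,1)$, while $\mathbf8=V(2)\oplus V(4)$ under the principal $\slf_2$. So the centralizer is the short root $\slf_2$.

In both cases $\g'$ must be this centralizer. The decompositions show that the weights of $V'_1$ lie in $\Gamma_0$, and $V'_1$ generates $V'$.
\end{proof}

\section{The associated lattice and the twin algebra}\label{sec:genus}

\subsection{Two binary lattices}

Let $L_\I$ and $L_\II$ be the duals of $\Gamma_0$ in the two cases.

\begin{lemma}\label{lem:lattices}
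These lattices have the Gram matrices of Theorem \ref{thm:genus} and make up the principal genus of discriminant $-39$. They are the only even positive-definite binary lattices with their discriminant form. The orthogonal group of this form is $\{\pm1\}^2$, and its orbits are the fourteen level sets of the form. For $L_\II$, this whole group is induced by the Weyl group $(a,b)\mapsto(\pm a,\pm b)$.
\end{lemma}

\begin{proof}
The dual of $\Gamma_0$ has the basis $(2k',0),(k',k'')$, which gives the Gram matrices. The map $(a,b)\mapsto(a\bmod k',b\bmod k'')$ identifies the discriminant group with $\Z/k'\times\Z/k''\cong\Z/3\times\Z/13$. This proves the last two assertions. The generator $(1,1)$ has quadratic value $\frac{10}{39}$ or $\frac4{39}$, and $10\cdot4^2\equiv4\pmod{39}$. So the two discriminant forms are isometric.

A genus of even lattices is specified by the signature and the discriminant form \cite[Corollary 1.9.4]{Nik80}. The reduced forms of discriminant $-39$ are $(1,1,10)$, $(3,3,4)$ and $(2,\pm1,5)$. The last two lie in another genus: they represent $2$, whereas $x^2+xy+10y^2\equiv(x-y)^2\pmod3$.
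\end{proof}

\subsection{The Heisenberg commutant}

\begin{lemma}\label{lem:bound}
A nonzero vector of weight $\mu$ and conformal weight $h$ in a $U$-module satisfies $h\ge\frac12|\mu|^2$.
\end{lemma}

\begin{proof}
Apply (V2) with $\tau=\ii/t$ and $z=\mu$, which is real:
\[
\Tr_{M_j}\e^{-2\pi t(L(0)-\mu_{(0)}+\frac12|\mu|^2-\frac13)}=\sum_lS_{jl}\chi_l(\ii/t,\mu)\le\sum_l\chi_l(\ii/t,0).
\]
By (V2) at $z=0$ and positivity, the right side is $O(\e^{2\pi t/3})$ as $t\to\infty$. The left side is at least $\e^{-2\pi t(h-\frac12|\mu|^2-\frac13)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}, part 1]
In (V3) we have $\Delta=L'/L$. Indeed, a nonzero $\beta\in\Delta^\perp$ would give, by induction of $\Omega\ot V_{\beta+L}$, an invertible $U$-module different from $U$. So the set of weights of $U$ is $L'$. By Proposition \ref{prop:embedding}, $L'\subset\Gamma_0$. On the other hand $L'$ contains the roots $(2,0),(0,2)$ and the weight $(1,3)$ of $R_7$, which generate $\Gamma_0$. Hence $L$ is $L_\I$ or $L_\II$, according to the case. The central charge of $\Omega$ is $8-2$, and $\Omega_1=0$ since $\h$ is its own centralizer in $\g$.

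The $\Omega^\alpha$ span a nondegenerate subcategory $\mathcal P\cong\overline{\mathcal C(L'/L)}$. By M\"uger's theorem \cite{Mug03}, $\Rep(\Omega)=\mathcal D\boxtimes\mathcal P$, where $\mathcal D$ is the centralizer of $\mathcal P$. Let $\Lambda\in\{L_\I,L_\II\}$ and let $\psi\colon L'/L\to\Lambda'/\Lambda$ be an isometry. For a simple object $K$ of $\mathcal D$ put
\begin{equation}\label{eq:glue}
U_\psi=\bigoplus_{\alpha\in L'/L}\Omega^\alpha\ot V_{\psi(\alpha)+\Lambda},\qquad
K_\psi=\bigoplus_{\alpha\in L'/L}(K\boxtimes\Omega^\alpha)\ot V_{\psi(\alpha)+\Lambda}.
\end{equation}
The summands of $U_\psi$ form a Lagrangian subgroup of $\mathcal P\boxtimes\mathcal C(\Lambda'/\Lambda)$. So $U_\psi$ is a simple current extension of $\Omega\ot V_\Lambda$, and $K\mapsto K_\psi$ is a ribbon equivalence from $\mathcal D$ onto its local modules.

For $\psi=\mathrm{id}$ this gives $\mathcal D\cong Z(\HH_3)$. It also shows that every simple $\Omega$-module occurs in a $U$-module. Its conformal weights are then nonnegative by Lemma \ref{lem:bound}.

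Finally let $\lambda=(k',k'')\in L$, and consider $e^\lambda\in V_L$. Let $\rho$ be the positive root of $\g'$ or $\g''$, with root vectors $e,f$. Since $\langle\lambda,\rho\rangle=1$, we have $|\lambda+\rho|^2>|\lambda|^2$ and $|\lambda-\rho|^2>|\lambda|^2-2$. By Lemma \ref{lem:bound}, $e_{(0)}e^\lambda=f_{(1)}e^\lambda=0$. So $e^\lambda$ is an affine highest weight vector, and by integrability it generates $L_{\slf_2}(k',k')\ot L_{\slf_2}(k'',k'')$.
\end{proof}

\subsection{The lattice exchange}

\begin{proof}[Proof of Theorem \ref{thm:genus}, part 2]
By part 1, the conformal weights of $K_\psi$ are nonnegative, and its subspace of conformal weight zero is $K_0\ot\mathbf1$. This space does not depend on $\psi$. So $U_\psi$ is of CFT type and positive, because $U$ is. By (V4) it is a Haagerup algebra.

Since $\Omega_1=0$, the space $\Lambda\ot\Cbb$ is a Cartan subalgebra of $(U_\psi)_1$. Its commutant is $\Omega$ and its set of weights is $\Lambda'$. By the proof of part 1, the associated lattice of $U_\psi$ is $\Lambda$. So $U_\psi$ is in case (I) or (II) according as $\Lambda$ is $L_\I$ or $L_\II$.

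Choose one $U_\psi$ in case (II). Its Weyl group lifts to inner automorphisms which preserve $\Omega$. By Lemma \ref{lem:lattices}, they permute the summands in \eqref{eq:glue} through the whole orthogonal group. So every isometry $o$ of $L'/L$ is realized by an automorphism of $\Omega$ which twists each $\Omega^\alpha$ into $\Omega^{o(\alpha)}$. By the uniqueness in (V4), the isomorphism class of $U_\psi$ depends only on $\Lambda$.

Thus the algebras $U_\psi$ fall into two classes, that of $U$ and one more, which we call $U^\natural$. It depends only on the class of $U$, because Cartan subalgebras are conjugate. Using $\psi^{-1}$ gives $(U^\natural)^\natural\cong U$. By (V5), the strongly rational members of the hyperbolic genus of $U$ are exactly the $U_\psi$.
\end{proof}

\section{The lowest weight spaces and the characters}\label{sec:char}

We identify the simple modules of $U$ and $U^\natural$ through \eqref{eq:glue}.

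\begin{lemma}\label{lem:mult}
Let $M$ be a simple module of twist $\e^{2\pi\ii h}$, and let $\mu\in\Gamma_0$. The multiplicity of $\mu$ in conformal weight $h$ depends only on $M$ and on $h-\frac12|\mu|^2$, and is given by the same function for $U$ and $U^\natural$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, it is the dimension in degree $h-\frac12|\mu|^2$ of $K\boxtimes\Omega^\alpha$ tensored with a rank-two Fock space, where $\psi(\alpha)=\mu+\Lambda$. By the Weyl symmetry in case (II) and Lemma \ref{lem:lattices}, the character of $K\boxtimes\Omega^\alpha$ depends only on $K$ and $q_L(\alpha)$. The latter is determined by $M$ and $h-\frac12|\mu|^2$.
\end{proof}

Put $N(\mu)=78|\mu|^2$. It equals $39a^2+b^2$ in case (I) and $13a^2+3b^2$ in case (II). Up to signs, the weights with $N<156$ are listed below. They realize all fourteen values of $N$ modulo $156$.
\[
{\footnotesize\setlength{\arraycolsep}{2pt}
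\begin{array}{c|cccccccccccccc}
N&0&4&12&16&36&40&48&52&64&88&100&108&120&144\\\hline
\I&(0,0)&(0,2)&&(0,4)&(0,6)&(1,1)&(1,3)&&(0,8),(1,5)&(1,7)&(0,10)&&(1,9)&(0,12)\\
\II&(0,0)&&(0,2)&(1,1)&&(1,3)&(0,4)&(2,0)&(2,2)&(1,5)&(2,4)&(0,6)&(3,1)&(3,3)
\end{array}}
\]

\begin{lemma}\label{lem:small}
In case \textup{(I)}, $R_5=V(0,4)$, $R_6=V(0,6)$ and $R_8=V(1,1)\oplus V(0,2)\oplus V(0,6)$. In case \textup{(II)}, $R_5=V(1,1)\oplus V(0,0)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:others} in case (I). For $H'$ it gives $t_5=t_6=0$ and $t_8=4$. For $H''$ it gives $t_6+3t_5=232=112+3\cdot40$, so both traces are maximal, and then $t_8=124$. Since all weights lie in $\Gamma_0$, the two $\g'$-doublets of $R_8$ form $V(1,1)$. The rest of $R_8$ has dimension ten, even weights and trace $120$, so it is $V(0,2)\oplus V(0,6)$. In case (II), Lemma \ref{lem:mult} with $N=16$ shows that $(1,1)$ is a weight of the five-dimensional module $R_5$, which determines it.
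\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:lie}]
We must show that the case determines every $\chi_j(\tau,z)$. The embedding determines the characters $\chi_0+\chi_b$ of $V'$ and $\chi_0+\chi_b+2\chi_c$ of $V_{E_8}$. (The two overlattices $E_8$ are exchanged by the involution of $\slf_3$ fixing $\mathfrak{so}_3$.) The $S$-transform of $\chi_0+\chi_b$ then gives $\chi_a+\chi_{c_0}$, $\chi_{c_1}$ and $\chi_{c_2}$, which have different exponents modulo $\Z$. It remains to determine the function $F$ of \eqref{eq:F}.

Take two Haagerup algebras in case (I). Let $D^\I$ be the difference of their functions $F$, and $D^\II$ the difference for their twins. Suppose that these are not both zero, and let $\frac m{13}$ be the least exponent of $q$ occurring in either. We already know $\g$, $V'_1$, $R_2$ and $R_7$, so $m\in\{5,6,8,11\}$ or $m\ge15$.

Let $p^\I,p^\II$ be the coefficients of $q^{m/13}$, written as Laurent polynomials in which $x^ay^b$ stands for the weight $(a,b)$. By Lemma \ref{lem:mult} and the minimality of $m$, only the weights of the table occur, with a coefficient $\delta_N$ depending only on $N$. By Lemma \ref{lem:bound}, $\delta_N=0$ for $N>12m$.

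If $D^\I$ or $D^\II$ is nonzero, the first term of its Taylor expansion in $z$ has an even degree $d$ and is a form of weight $4+d$. Its zeroth component vanishes to orders at least $2$ and $m$ at the two cusps. The valence formula for $\Gamma_0(13)$ gives $m+2\le\frac76(4+d)$. So $p^\I$ and $p^\II$ vanish at $x=y=1$ to order at least
\[
4\ \text{ if }m\ge6,\qquad8\ \text{ if }m\ge11,\qquad12\ \text{ if }m\ge15.
\]

Lemma \ref{lem:small} excludes $m=5$ and gives $p^\I=0$ for $m=6,8$. Then $p^\II=\delta_{52}(x^2+x^{-2})+\delta_{12}(y^2+y^{-2})$ vanishes to order four, so it is zero. Hence $m\ge11$.

Put $u=x+x^{-1}$ and $w=y+y^{-1}$. By the table, $p^\II$ is an even polynomial in $(u,w)$ of degree at most six, and of degree at most three in $u$. At both points $\pm(2,2)$ it has multiplicity at least $4$ if $m=11$, and at least $6$ if $m\ge15$. Restrict it to the line $u=w$, divide by $u-w$, and repeat. For $m\ge15$ we find that $(u-w)^4$ divides $p^\II$, so $p^\II=0$.

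For $m=11$ we find $p^\II=(u-w)^2(ug_1(w)+g_0(w))$, where the second factor is singular at $\pm(2,2)$. The odd polynomial $g_1$ has degree at most one since $\delta_{144}=0$, and $g_1(2)=0$. Therefore
\[
p^\II=\kappa(u-w)^2(w^2-4)^2,\qquad\delta_{120}=0,\quad\delta_{88}=-2\kappa,\quad\delta_{64}=-4\kappa
\]
for some $\kappa$. The coefficient of $x$ in $p^\I$ is now an odd polynomial in $w$ of degree at most seven, vanishing to order at least six at $y=1$. It is a multiple of $w(w^2-4)^3=y^7-5y^5+\cdots$. So $\delta_{64}=-5\delta_{88}$, and $\kappa=0$.

In all cases $p^\II=0$. Then $p^\I=\delta_4(y^2+y^{-2})+\delta_{36}(y^6+y^{-6})$ vanishes to order four, so it is zero too. This contradicts the choice of $m$.
\end{proof}

\section{Classification}\label{sec:class}

Let $U\subset V'$ be in case (I), with $\g$ in the position of Proposition \ref{prop:embedding}. We write $f',f''$ for the zero modes of the two lowering currents. By Lemma \ref{lem:mult}, the weight $(1,13)$ has multiplicity one in $U_2$, like $(2,0)$ in $U^\natural_1$. Let $v$ span this weight space. Similarly the weight $(0,16)$ does not occur in $U_2$, since $(0,10)$ does not occur in $U_1$. Let $W\subset U$ be the subalgebra generated by $\omega$, $\g$, $V_L$ and $v$.

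\begin{prop}\label{prop:W}
Up to an automorphism of $V'$, the subalgebra $W$ does not depend on $U$. It contains a nonzero vector of weight $(0,18)$ and conformal weight three.
\end{prop}

\begin{proof}
For $\lambda\in L$, a vector of $V'$ of weight $\lambda$ and conformal weight $\frac12|\lambda|^2$ is a multiple of the exponential $e^\lambda$. So $V_L$ does not depend on $U$, and we must determine $v$.

\emph{Step 1: coordinates.} Let $\alpha_0$ be the root of $\g'$ and $\theta$ the highest root of $A_2$. For $\mathbf m\in\Z^6$, let $[\mathbf m]$ be its projection to the span of $A_5$. On $[\mathbf m]$, $H''$ takes the value $\mathbf m\cdot(5,3,1,-1,-3,-5)$. The vectors of $E_6$ on which $H'=1$ are the $\frac12\alpha_0+[\mathbf m]$ with $\sum m_i=3$, of norm $\sum m_i^2-1$. Listing those of norm at most four shows that $v=x_1e^{\beta_1}+x_2e^{\beta_2}+x_3e^{\beta_3}$, where
\[
\beta_1=\tfrac{\alpha_0}2+[2,1,0,0,0,0],\quad
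\beta_2=\tfrac{\alpha_0}2+[1,1,1,1,0,-1],\quad
\beta_3=\tfrac{\alpha_0}2+[1,1,1,0,0,0]+\theta.
\]
These vectors have norm $4$ and mutual inner products $2$.

Let $\sigma$ be the involution of $\mathfrak e_6$ with fixed algebra $\mathfrak f_4\supset\g'\oplus\mathfrak{sp}_6$, where $\mathfrak{sp}_6$ contains the principal $\slf_2$ of $\slf_6$. Let $\sigma'$ be the involution of $\slf_3$ with fixed algebra $\mathfrak{so}_3$. Both extend to $V'$ and fix $\g$. The first exchanges $\beta_1$ and $\beta_2$, and we normalize $e^{\beta_2}=\sigma e^{\beta_1}$. The second fixes $e^{\beta_1},e^{\beta_2}$ and negates $e^{\beta_3}$.

\emph{Step 2: the first conic.} A lift of the Weyl group element $-1$ of $\g$ sends $\beta_1,\beta_2,\beta_3$ to $-\beta_2,-\beta_1,-\beta_3$. If $v^*\in U$ is the image of $v$, then
\[
v_{(2)}v^*=\epsilon_1x_1x_2\,\beta_1+\epsilon_2x_1x_2\,\beta_2+\epsilon_3x_3^2\,\beta_3,
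\]
with nonzero constants $\epsilon_i$ independent of $U$. This current has weight zero, so it lies in $\h$ and is orthogonal to $\beta_1-\beta_3$. Hence $\epsilon_1x_1x_2=\epsilon_3x_3^2$.

\emph{Step 3: the second conic.} The vector $v_{(1)}f'f''^5v\in U_2$ has weight $(0,16)$, so it is zero. Consider its coefficient on $e^\rho$, where $\rho=[2,2,1,1,0,0]$. The vector $e^\rho$ is proportional to $(E_{16})_{(-1)}E_{25}$, and these two matrix units lie in $\mathfrak{sp}_6$. So $e^\rho$ is fixed by $\sigma$ and $\sigma'$, and the coefficient is an invariant quadratic form
\[
p(x_1^2+x_2^2)+p'x_1x_2+p''x_3^2,
\]
with $p,p',p''$ independent of $U$.

To see that $p\ne0$, realize $V_{\Z^6}$ by six charged fermions $\phi_i$, with derivatives $\phi_i'$, scaled so that $f''\phi_i=\phi_{i+1}$. The $A_5$-parts of $e^{\beta_1}$ and $e^\rho$ correspond to $\phi_1'\phi_1\phi_2$ and $\phi_1'\phi_1\phi_2'\phi_2\phi_3\phi_4$. The fields $\phi_i,\phi_i'$ have no contractions with each other, so the relevant product is the exterior product. Thus $p$ is a nonzero multiple of the coefficient of $\phi_2'\phi_3\phi_4$ in $f''^5(\phi_1'\phi_1\phi_2)$, which is $5\cdot2=10$.

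The two equations force $x_3\ne0$, and we take $x_3=1$. They then determine $x_1x_2$ and $(x_1+x_2)^2$. So $(x_1,x_2)$ is unique up to order and a common sign, and the possible lines $\Cbb v$ form one orbit under $\sigma$ and $\sigma'$.

\emph{Step 4: the weight $(0,18)$.} Consider the component of $v_{(0)}f'f''^4v\in W_3$ in $e^\rho\ot\mathfrak{so}_3\subset V_{E_6}\ot V_{A_2}$. The terms not involving $e^{\beta_3}$ lie in $V_{E_6}\ot\mathbf1$, and those involving it once are odd under $\sigma'$. In the remaining term, the only summand of $f'f''^4e^{\beta_3}$ that contributes is a nonzero multiple of $e^{-\alpha_0/2+[1,1,0,1,0,0]}\ot f''^3e^\theta$. It gives a nonzero multiple of $e^\rho\ot[e^\theta,f''^3e^\theta]$. This bracket is a nonzero multiple of $[E_{13},E_{21}-E_{32}]=-E_{12}-E_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
It suffices to find one Haagerup algebra $U$ in case (I) with $W=U$. Indeed, every Haagerup algebra in case (I) then contains a conformal copy of $U$ by Proposition \ref{prop:W}, and has the same character by Theorem \ref{thm:lie}. So it is isomorphic to $U$, and Theorem \ref{thm:genus} gives case (II).

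Huang's algebra is generated by $\omega$, currents of levels $(1,39)$ and a vector of weight $(1,13)$ and conformal weight two \cite[Section 2]{Hua26}. If it is a Haagerup algebra, it therefore equals its subalgebra $W$. This also covers Riesen's algebra, which is isomorphic to it.

Jiao's algebra is generated by $\omega$, currents of levels $(3,13)$ and two vectors of weights $(1,7),(2,6)$ and conformal weight two \cite[Section 3]{Jia26}. Suppose that it is a Haagerup algebra, and write it as $U^\natural$. Since $W\supset V_L$, we have $W=\bigoplus W^\alpha\ot V_{\alpha+L}$ with $W^\alpha\subset\Omega^\alpha$. The vertex operators of $U$ and $U^\natural$ are built from the same intertwining operators of $\Omega$, up to nonzero scalars. So $W^\natural=\bigoplus W^\alpha\ot V_{\psi(\alpha)+L_\II}$ is a subalgebra of $U^\natural$, containing $\omega$ and the Cartan currents.

The other generators of $U^\natural$ have $h-\frac12|\mu|^2\in\{\frac23,\frac{12}{13},\frac{38}{39}\}$. Each of these values is attained by a root vector of $U^\natural$ or $U$, so by Lemma \ref{lem:mult} the corresponding weight spaces are lines. They come from the lowest weight spaces of the $\Omega^\alpha$ with $\alpha=\pm13$, $\alpha=\pm18$ and $\alpha=\pm2,\pm11$ respectively, in $L_\I'/L_\I=\Z/39$. Now $W$ contains nonzero vectors with
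\[
(\mu;h)=(1,13;2),\quad(0,18;3),\quad(0,2;1),\quad(1,11;2),
\]
namely $v$, the vector of Proposition \ref{prop:W}, a current and $f''v$. It also contains their Weyl conjugates. So each of these lowest weight spaces lies in $W^\alpha$. Hence $W^\natural$ contains all the generators of $U^\natural$, and $W=U$.
\end{proof}

\end{document}
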